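\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ft{{\mathfrak t}}
\def\fh{{\mathfrak h}}
\def\cC{{\mathcal C}}
\def\og{\overline{g}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Connectedness of fibers without non-degeneracy]{Connectedness of fibers without non-degeneracy: integrable systems that extend complexity one torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

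\begin{abstract}
We give a necessary and sufficient condition for an integrable system that extends a complexity one torus action with proper moment map to have connected fibers. Nothing is assumed about the singular points or the genus of the reduced spaces, and the condition only has to be checked over a dense set of values of the torus moment map. In dimension four it is enough that the moment map of the whole system be proper. We also prove a sharp bound on the number of components of a fiber, and show that for non-degenerate systems it suffices to examine a single reduced space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classification results for Hamiltonian actions and integrable systems usually begin by showing that the fibers of the moment map are connected. This is known for:
\begin{enumerate}[label=(\arabic*)]
\item torus actions with proper moment maps \cite{At,GS,LMTW};
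\item semitoric systems \cite{VN,Wa}, and four-dimensional almost-toric systems whose images satisfy suitable conditions \cite{PRV1,Si}; and
\item integrable systems that extend a complexity one torus action with proper moment map, provided that each tall singular point is non-degenerate \cite[Theorem 1.6]{ST1} or ``ephemeral'' \cite[Theorem 1.13]{ST2}, and that no non-degenerate point has a hyperbolic block and connected stabilizer.
\end{enumerate}

The theorems of Sepe and Tolman in (3) are the closest to this paper. Their hypotheses prescribe the form of every tall singular point, and they force the reduced spaces to be simply connected. Neither restriction is necessary for the fibers to be connected. We remove both, and obtain a condition that is necessary as well as sufficient.

We first fix terminology. Let $T$ be an $(n-1)$-dimensional torus with Lie algebra $\ft$. We regard the empty set as connected, and all (co)homology has real coefficients.

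\begin{Definition}
A {\bf complexity one space} $(M,\omega,\Phi)$ is a connected symplectic $2n$-manifold with an effective $T$-action and a moment map $\Phi\colon M\to\ft^*$. A {\bf complexity one system} $(M,\omega,f=(\Phi,g))$ consists of such a space and a smooth $T$-invariant function $g$ such that $f\colon M\to\ft^*\times\R$ is proper and is a submersion on a dense set.
\end{Definition}

If $\Phi$ is proper, then so is $f$. A point is {\bf singular} if $f$ is not a submersion there. We use the terms {\em non-degenerate}, {\em block} and {\em purely elliptic} as in \cite[Definition 1.2]{ST1}, and {\em ephemeral} as in \cite[Definition 1.9]{ST2}.

Write $\Sigma_\beta:=\Phi^{-1}(\beta)/T$ for the {\bf reduced space} at $\beta$, and $\og$ for the function that $g$ induces on it. An orbit is {\bf short} if it is isolated in its reduced space, and {\bf tall} otherwise. The tall orbits in $\Sigma_\beta$ form an oriented topological surface. The {\bf genus} of an oriented surface, possibly disconnected or non-compact, is half the rank of its intersection form; isolated points have genus zero. An orbit $[p]$ is {\bf critical} if $D_pg$ vanishes on $\ker D_p\Phi$. Over a regular value of $\Phi$, the critical orbits are exactly the orbits of singular points.

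\begin{Definition}\label{def:type}
Fix $(\beta,c)\in\ft^*\times\R$. A {\bf critical component} over $(\beta,c)$ is a connected component $K$ of the set of critical orbits in $\og^{-1}(c)\subseteq\Sigma_\beta$. Its {\bf type number} is
$$\mu(K):=\dim\varinjlim_U H^1\big(U,\,U\cap\{\og<c\}\big)\in\{0,1,\dots,\infty\},$$
where $U$ runs over the open neighborhoods of $K$ in $\Sigma_\beta$. The {\bf saddle number} of the fiber $f^{-1}(\beta,c)$ is $s(\beta,c):=\sum_K\mu(K)$. The {\bf genus} $\gamma(\beta,c)$ of this fiber is the least genus of an open neighborhood of $\og^{-1}(c)$ in $\Sigma_\beta$.
\end{Definition}

\begin{Example}\label{ex:type}
Suppose that $K$ is a single orbit, and that near $K$ the function $\og-c$ is conjugate by a homeomorphism to $\pm|w|^2$ or to $\im w^m$ on $\C$. Then $\mu(K)=0$ or $\mu(K)=m-1$, respectively. Short orbits have type number $0$.

By \cite[Propositions 4.4 and 6.3]{ST1} and \cite[Section 4]{ST2}, a tall critical orbit that is non-degenerate or ephemeral is isolated among the critical orbits of its reduced space. Its model is $\pm|w|^2$ if it is purely elliptic, $\im w^2$ if it is non-degenerate with a hyperbolic block and connected stabilizer, and $\im w$ otherwise. Thus $\mu=1$ in the second case and $\mu=0$ in the other two.

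A critical component that is a circle of local minima has type number $1$, whereas one that is an arc of local minima has type number $0$.
\end{Example}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $(M,\omega,f=(\Phi,g))$ be a complexity one system. Assume either that the fibers of $\Phi$ are connected (as they are if $\Phi$ is proper), or that $\dim M=4$. Then $s(\beta,c)\geq2\gamma(\beta,c)$ for all $(\beta,c)$, and the following are equivalent:
\begin{enumerate}
\item Every fiber of $f$ is connected.
\item $s(\beta,c)=2\gamma(\beta,c)$ for all $(\beta,c)\in\ft^*\times\R$.
\item There is a dense subset $D\subseteq\Phi(M)$ such that $s(\beta,c)=2\gamma(\beta,c)$ for all $(\beta,c)\in D\times\R$.
\end{enumerate}
If these conditions hold, then the fibers of $\Phi$ are connected.
\end{Theorem}

In genus zero, the criterion depends only on the germ of the system along its critical components.

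\begin{Corollary}\label{cor:sphere}
For a complexity one system with $\Phi$ proper, the following are equivalent:
\begin{enumerate}
\item Every fiber of $f$ is connected and every reduced space is simply connected.
\item Every critical component has type number zero.
\item Every critical component over some dense subset of $\Phi(M)$ has type number zero.
\end{enumerate}
In particular, suppose that every singular point {\em with finite $T$-stabilizer} is non-degenerate or ephemeral. Then these conditions hold exactly if no non-degenerate point has a hyperbolic block and trivial $T$-stabilizer.
\end{Corollary}

This contains \cite[Theorem 1.6]{ST1} and \cite[Theorem 1.13]{ST2}, and it shows that no hypothesis is needed at the points where $\Phi$ is not a submersion. Theorem~\ref{thm:main} also contains the partial converse \cite[Theorem 1.11]{ST1}: if $\gamma=0$, or if $s\leq1$, then $s=2\gamma$ exactly when $s=0$.

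\begin{Example}
Let $S^1$ rotate both factors of $S^2\times S^2$ about the vertical axis, and let $g(u_1,u_2)=u_1\cdot u_2$. The minimum set of $g$ is the antidiagonal, which lies in $\Phi^{-1}(0)$. Its points with trivial stabilizer are singular, degenerate and not ephemeral, so the results of \cite{ST1,ST2} do not apply. Away from the antidiagonal, $|u_1+u_2|$ generates a second circle action and all points are purely elliptic. Hence Corollary~\ref{cor:sphere} applies, with the dense set $\Phi(M)\smallsetminus\{0\}$.
\end{Example}

The four-dimensional case of Theorem~\ref{thm:main} gives new information even for the simplest singular points.

\begin{Corollary}\label{cor:four}
Let $(M,\omega,f=(\Phi,g))$ be a four-dimensional complexity one system whose singular points are non-degenerate and have no hyperbolic blocks. Then $f$ and $\Phi$ have connected fibers, whether or not $\Phi$ is proper.
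\end{Corollary}

Connectedness of the fibers of $\Phi$ is part of the definition of a generalized (or proper) semitoric system \cite[Definition 1.3]{PRV2}, and it is assumed in \cite[Proposition 7.5]{ST1}. Thus in dimension four this assumption is redundant. In higher dimensions it is not.

\begin{Example}\label{ex:six}
Let $T=(S^1)^2$ and identify $\ft^*$ with $\C$. Give $M=T\times\C\times\C$ the pullback of the standard form on $T^*T\times\C$ under $(t,w,z)\mapsto(t,e^w,z)$. Set $\Phi=e^w$ and $g=|w|^2+|z|^2$. Then $f$ is proper and all points are purely elliptic, so $s=\gamma=0$. But $f^{-1}(1,c)$ has one component for each $w\in2\pi i\Z$ with $|w|^2\leq c$. Products with toric manifolds give examples in all dimensions $2n\geq6$.
\end{Example}

When the criterion fails, the same invariants bound the number of components. If $\Phi$ is proper, then all reduced spaces with more than one point are closed connected surfaces of the same genus, called the genus of $M$. Set $s(\beta):=\sum_cs(\beta,c)$ and $\gamma(\beta):=\sum_c\gamma(\beta,c)$.

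\begin{Theorem}\label{thm:bound}
Consider a complexity one system of genus $k$ with $\Phi$ proper. If $\Sigma_\beta$ is a surface, then $2\gamma(\beta)\leq2k\leq s(\beta)$. If $s(\beta)-\gamma(\beta)\leq m$ for all $\beta$ in a dense subset of $\Phi(M)$, then every fiber of $f$ has at most $m-k+1$ components.
\end{Theorem}

The next example shows that the bound is attained for all finite values of the invariants.

\begin{Example}\label{ex:sharp}
Given integers $0\leq2\gamma\leq2k\leq s$, build a surface and a Morse function on it from a disk, as follows. At each of $\gamma$ successive levels attach two interlaced $1$-handles; the boundary remains a circle. Next, one level at a time, attach $s-k-\gamma$ handles that each split a boundary circle in two, and then $k-\gamma$ handles that each merge two circles. Finally, cap off the boundary. The surface has genus $k$, there are $s$ saddles, the genera of the fibers add up to $\gamma$, and some fiber has $s-\gamma-k+1$ components. If $s=2\gamma$, then all the fibers are connected. Products with compact toric manifolds give examples in every dimension.
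\end{Example}

\begin{Remark}
In positive genus, no criterion can depend only on the underlying complexity one space and the germs of $f$ at the singular points. Attach two $1$-handles to a disk at a common level, so as to obtain either a torus with one hole or a pair of pants, and then double. This gives two Morse functions on a surface of genus two with the same critical values and indices. For suitable area forms of equal area, their germs at the critical points are isomorphic. Only the first has connected fibers. The difference is detected by $\gamma$.
\end{Remark}

If the singular points are non-degenerate, then the dense set can be replaced by a single point.

\begin{Theorem}\label{thm:one}
Consider a complexity one system with $\Phi$ proper. Let $\Omega$ be a connected dense subset of $\Phi(M)$ over which every singular point is non-degenerate. Suppose that, for one $\beta\in\Omega$, no point of $\Phi^{-1}(\beta)$ has a hyperbolic block and connected $T$-stabilizer. Then every fiber of $f$ is connected and every reduced space is simply connected.
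\end{Theorem}

Every subset of $\Phi(M)$ that contains its interior is connected and dense, and the points over the interior are tall. Hence the assumption on hyperbolic blocks in \cite[Theorem 1.6]{ST1} is needed on only one two-dimensional reduced space. It can be dropped altogether if $M$ has a non-degenerate short point, since such a point is purely elliptic \cite[Lemma 6.2]{ST1}. In dimension four, Hohloch and Palmer \cite{HP} studied the endpoints of families of hyperbolic points, and showed that some circle actions have no non-degenerate extension.

Ephemeral points were introduced so that more complexity one spaces would extend to systems with connected fibers, and the hope was expressed in \cite{To} that they would suffice for all such spaces. Our last result shows that more general singular points are unavoidable, even in genus zero. We do not address the four-dimensional case of that question.

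\begin{Theorem}\label{thm:extend}
Every complexity one space with proper moment map extends to a complexity one system with connected fibers. There is a compact eight-dimensional complexity one space of genus zero for which every such extension has a tall singular point that is neither non-degenerate nor ephemeral.
\end{Theorem}

The extensions constructed for the first claim are crude: $g$ is constant on some of the reduced spaces.

Following \cite{ST1}, we study the function $\og$ on the reduced surfaces. However, we do not try to make it a Morse function. Instead, we prove a Morse inequality that holds for arbitrary critical sets, and compare it with the topology of surfaces with boundary. A limiting argument then passes from a dense set of reduced spaces to all of them. Type numbers of critical sets go back to Morse \cite{Mo}; see also \cite{Ch}. The limiting argument uses the space of components of the fibers of $\Phi$, as in \cite{CDM}. It is related to \cite[Lemma 4.6]{PRV1} and to the classical results on limits of monotone maps \cite{Wh}.

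\subsection*{Structure of the paper}
In Section~\ref{sec:reduced} we recall what we need about reduced spaces and give the limiting argument. Section~\ref{sec:type} contains the Morse inequality, which we use in Section~\ref{sec:key} to settle the problem on a single reduced space. Section~\ref{sec:nondeg} treats non-degenerate singular points. The theorems are proved in Section~\ref{sec:proofs}.

\section{Reduced spaces}\label{sec:reduced}

In this section we describe the reduced spaces and show how connectedness passes from some of them to the others. Fix a complexity one system $(M,\omega,f=(\Phi,g))$. Since $T$ is connected, an invariant subset of $M$ and its quotient by $T$ have the same number of components.

Let $p\in M$ have stabilizer $H$ of dimension $h$. By the Marle--Guillemin--Sternberg normal form, a neighborhood of $T\cdot p$ is identified with an open subset of the {\bf local model} $T\times_H(\fh^\circ\times\C^{h+1})$, in such a way that $p=[1,0,0]$ and
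$$\textstyle\Phi([t,\alpha,z])=\Phi(p)+\alpha+\frac12\sum_{j=0}^h|z_j|^2\eta_j .$$
Here the $\eta_j$ are the isotropy weights. If $p$ is tall, then $H$ is the kernel in $(S^1)^{h+1}$ of a monomial $P(z)=\prod z_j^{\xi_j}$ with $\xi_j\geq0$, called the {\bf defining monomial}. An orbit is {\bf exceptional} if all other nearby orbits in its reduced space have strictly smaller stabilizer. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Near a tall orbit $[p]$, the monomial $P$ induces a homeomorphism from the reduced space to an open subset of $\C$. It is a diffeomorphism on the non-exceptional orbits, which include all nearby orbits other than $[p]$. The orbit of $[t,\alpha,z]$ is exceptional exactly if $\sum_{z_j=0}\xi_j>1$ \cite[Lemmas 2.9 and 2.10]{ST1}.
\item\label{F2} Exceptional orbits are critical. A non-exceptional orbit is critical exactly if it is a critical point of the smooth function $\og$ \cite[Lemmas 3.3 and 3.4]{ST1}.
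\item\label{F3} All points near a purely elliptic critical orbit are purely elliptic, because the system is isomorphic to a toric one there \cite[Lemma 4.3]{ST1}.
\item\label{F4} If $\Phi$ is proper, then its fibers are connected, its image is convex, and it is open onto its image \cite{LMTW}. The reduced spaces that are surfaces have the same genus \cite[Lemma 5.7 and Corollary 9.7]{KT1}. Short orbits lie over the boundary of $\Phi(M)$, since their weights lie in an open half-space.
\end{enumerate}

\begin{Lemma}\label{lem:surface}
Each component $\Sigma$ of a reduced space is open in it, and is either a point or an oriented surface without boundary. In the second case, let $u:=\og|_\Sigma$ and let $C\subseteq\Sigma$ be the set of critical orbits. Then $u$ is proper, $C$ is closed, $u(C)$ has measure zero, and near each point outside $C$ the function $u$ is a coordinate of a chart.
\end{Lemma}

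\begin{proof}
The first claim follows from \ref{F1}. In a surface component, the exceptional orbits form a closed discrete set, whose complement is smooth and is oriented by the reduced symplectic form. Since $f$ is proper, so is $u$. The rest follows from \ref{F2} and Sard's theorem.
\end{proof}

Let $Q$ be the set of connected components of fibers of $\Phi$, with the quotient topology given by the natural map $\pi\colon M\to Q$. The next lemma is standard (cf.\ \cite{CDM,BK}); we include the proof because $\Phi$ need not be proper.

\begin{Lemma}\label{lem:open}
The map $\pi$ is open, and the map $Q\to\ft^*$ induced by $\Phi$ is locally injective.
\end{Lemma}

\begin{proof}
In a local model, the map $[t,\alpha,z]\mapsto(\alpha,|z_0|^2,\dots,|z_h|^2)$ onto the polyhedral cone $\fh^\circ\times\R_{\geq0}^{h+1}$ is proper and open, and has connected fibers. The moment map is its composition with an affine map, and the restriction of an affine map to a polyhedral cone is open onto its image. Taking preimages of small convex neighborhoods of $0$, we cover $M$ by open sets $V$ such that $\Phi\colon V\to\Phi(V)$ is open and has connected fibers.

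Let $U\subseteq M$ be open, and let $O$ be the interior of $\pi^{-1}\pi(U)$. For each $V$ as above, the set $V\cap\Phi^{-1}(\Phi(V\cap O))$ is open and lies in $\pi^{-1}\pi(U)$, hence in $O$. So each fiber of $\Phi|_V$ is either contained in $O$ or disjoint from it. Therefore $O$ meets each fiber of $\Phi$ in an open and closed subset. As $O\supseteq U$, this gives $O=\pi^{-1}\pi(U)$, and so $\pi$ is open. The induced map is injective on each of the open sets $\pi(V)$.
\end{proof}

\begin{Lemma}\label{lem:limit}
Let $D\subseteq\Phi(M)$ be dense and let $r\geq1$. Suppose that $\Sigma\cap\og^{-1}(I)$ has at most $r$ components whenever $\Sigma$ is a surface component of a reduced space over $D$ and $I$ is an open interval. Then $X\cap g^{-1}(c)$ has at most $r$ components for every component $X$ of every fiber of $\Phi$ and every $c\in\R$.
\end{Lemma}

\begin{proof}
Suppose that this fails for $X\subseteq\Phi^{-1}(\beta)$ and $c$. Since $X$ is open and closed in $\Phi^{-1}(\beta)$, the fiber $f^{-1}(\beta,c)$ is a disjoint union of compact sets $F_0,\dots,F_r$, each of which meets $X$. Since $f$ is proper, there are an open set $W\ni\beta$ and an open interval $I\ni c$ such that $f^{-1}(W\times I)$ is a disjoint union of open sets $U_i\supseteq F_i$.

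By Lemma~\ref{lem:open}, the set $O:=\bigcap_i\pi^{-1}\pi(U_i)$ is open; it contains $X$. The points with trivial stabilizer form a dense open set on which $\Phi$ is a submersion. So $O$ contains such a point $p$ with $\Phi(p)\in D$. Let $X'$ be the component of $\Phi^{-1}(\Phi(p))$ through $p$. Then $X'/T$ is a surface, and $X'$ meets every $U_i$. In particular $\Phi(p)\in W$, so the $U_i$ cover $X'\cap g^{-1}(I)$. This set therefore has at least $r+1$ components, which is a contradiction.
\end{proof}

In dimension four, the conclusion for $r=1$ forces $\Phi$ itself to have connected fibers.

\begin{Lemma}\label{lem:four}
Let $\dim M=4$. If $X\cap g^{-1}(c)$ is connected for every $X\in Q$ and $c\in\R$, then the fibers of $\Phi$ are connected.
\end{Lemma}

\begin{proof}
The proper function $g|_X$ has connected fibers and its image is an interval. Hence $X\cap g^{-1}(I)$ is connected for every interval $I$.

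We claim that $Q$ is Hausdorff. Since $\pi$ is open, it suffices to show that if $p_j\to p$, $q_j\to q$ and $\pi(p_j)=\pi(q_j)=:X_j$, then $\pi(p)=\pi(q)$. Let $\beta=\Phi(p)=\Phi(q)$, and let $I$ be a compact interval containing every $g(p_j)$ and $g(q_j)$. If $\pi(p)\neq\pi(q)$, then the compact set $f^{-1}(\{\beta\}\times I)$ is covered by disjoint open subsets $U\ni p$ and $U'\ni q$ of $M$, because the components of $\Phi^{-1}(\beta)$ are open and closed in it. Since $f$ is proper, for large $j$ the connected set $X_j\cap g^{-1}(I)$ lies in $U\cup U'$. But it meets both sets. This contradiction proves the claim.

Thus $Q$ is path connected and Hausdorff, so any two distinct points of $Q$ are joined by an embedded arc. By Lemma~\ref{lem:open}, the map $Q\to\ft^*\cong\R$ is locally injective along this arc, hence strictly monotone. Therefore it is injective on $Q$.
\end{proof}

\section{Type numbers}\label{sec:type}

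The goal of this section is a Morse inequality that holds however complicated the critical set may be. Here and in Section~\ref{sec:key}, we fix a connected surface $\Sigma$, a function $u$ and a set $C$ as in Lemma~\ref{lem:surface}. We write $s(c)$ and $\gamma(c)$ for the saddle number and the genus of $L_c:=u^{-1}(c)$, computed in $\Sigma$. We also set $U_c:=\{u<c\}$.

For a compact set $A\subseteq L_c$, define
$$\cC^q(A):=\varinjlim_U H^q(U,U\cap U_c),$$
where $U$ runs over the open neighborhoods of $A$ in $\Sigma$. Thus $\mu(K)=\dim\cC^1(K)$. Directly from the definition, a class on $A$ extends to a neighborhood of $A$ in $L_c$. Likewise, a class on $B\supseteq A$ that vanishes on $A$ vanishes on a neighborhood of $A$ in $B$. Passing to the limit in the Mayer--Vietoris sequences of open pairs gives exact sequences
\begin{equation}\label{eq:MV}
\cC^{q-1}(A\cap B)\to\cC^q(A\cup B)\to\cC^q(A)\oplus\cC^q(B)\to\cC^q(A\cap B).
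\end{equation}
Since $u$ is proper, the sets $u^{-1}(c-\delta,c+\delta)$ are cofinal among the neighborhoods of $L_c$. So, by excision,
\begin{equation}\label{eq:level}
\cC^1(L_c)=\varinjlim_{t\downarrow c}H^1(U_t,U_c).
\end{equation}

\begin{Lemma}\label{lem:add}
For every $c$ we have $\dim\cC^1(L_c)=s(c)$.
\end{Lemma}

\begin{proof}
Write $L=L_c$ and $Z=C\cap L$. We first show, by induction on $q$, that $\cC^q(A)=0$ for every compact $A\subseteq L\smallsetminus Z$. This is clear for $q<0$. It is also clear when $A$ is a point, because a half-disk in a disk has no relative cohomology. Hence a class in $\cC^q(A)$ vanishes on each member of a finite cover of $A$ by compact sets. By \eqref{eq:MV} and the inductive hypothesis, it vanishes on their union.

Call a compact set $A\subseteq L$ {\em clean} if its frontier in $L$ misses $Z$. Each component $K$ of $Z$ has arbitrarily small clean neighborhoods in $L$. Indeed, $K$ is the intersection of the open and closed subsets of the compact space $Z$ that contain it, and a small closed metric neighborhood of such a subset is clean.

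If $A$ is clean, then \eqref{eq:MV}, applied to $A$ and $L\smallsetminus\operatorname{int}A$, shows that $\cC^1(L)\to\cC^1(A)$ is onto. Classes on distinct components $K_1,\dots,K_r$ extend to disjoint clean neighborhoods, whose union is clean. So $\cC^1(L)\to\bigoplus_i\cC^1(K_i)$ is onto, and $\dim\cC^1(L)\geq s(c)$.

For the reverse inequality, we show that a class $w\in\cC^1(L)$ that vanishes on every component of $Z$ is zero. Each point of $L$ has a clean neighborhood on which $w$ vanishes. Suppose that $w$ vanishes on a clean set $A$ and on a compact set $B$, and let $B':=B\smallsetminus\operatorname{int}A$. Then $A\cap B'$ misses $Z$, so by \eqref{eq:MV} the class $w$ vanishes on $A\cup B'=A\cup B$. Since $L$ is compact, $w=0$.
\end{proof}

Call a real number {\bf regular} if it is not in $u(C)$; such numbers are dense, and $s$ and $\gamma$ vanish at them. For regular $a<b$, the {\bf slab} $S[a,b]:=u^{-1}([a,b])$ is a compact oriented surface with boundary $L_a\sqcup L_b$. Using collars and excision, $H^*(U_b,U_a)\cong H^*(S[a,b],L_a)$.

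\begin{Lemma}\label{lem:morse}
If $a<b$ are regular, then $\dim H^1(S[a,b],L_a)\leq\sum_{a<c<b}s(c)$.
\end{Lemma}

\begin{proof}
The space $W:=H^1(U_b,U_a)$ is finite dimensional. For $c\in[a,b]$, let $W_c$ be the kernel of the restriction $W\to H^1(U_c,U_a)$. These subspaces decrease from $W_a=W$ to $W_b=0$. Every singular chain in $U_c$ lies in some $U_t$ with $t<c$, and cohomology is dual to homology. Hence $W_c=\bigcap_{t<c}W_t$ for $c>a$. Setting $W_{c+}:=\bigcup_{t>c}W_t$, we conclude that
$$\textstyle\dim W=\sum_{a\leq c<b}\dim(W_c/W_{c+}).$$

By the exact sequence of the triple $(U_b,U_c,U_a)$, the space $W_c$ is the image of $H^1(U_b,U_c)$. A class in $H^1(U_b,U_c)$ whose restriction to $H^1(U_t,U_c)$ vanishes is mapped into $W_t$. So, by \eqref{eq:level}, the space $W_c/W_{c+}$ is a quotient of the image of $H^1(U_b,U_c)$ in $\cC^1(L_c)$. The claim now follows from Lemma~\ref{lem:add}, since $s(a)=0$.
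\end{proof}

\begin{Lemma}\label{lem:genus}
For every $c$ we have $s(c)\geq2\gamma(c)$.
\end{Lemma}

\begin{proof}
Let $N_\delta:=u^{-1}(c-\delta,c+\delta)$. Choose $\epsilon$ so that $N_\epsilon$ has genus $\gamma(c)$; then so does $N_\delta$ for all $\delta\leq\epsilon$. Let $A$ be the quotient of $H_1(N_\epsilon)$ by the radical of the intersection form. It has dimension $2\gamma(c)$, and each map $H_1(N_\delta)\to A$ is onto.

A cycle in $N_\epsilon\cap U_c$ is disjoint from some $N_\delta$, so its image in $A$ is zero. Hence the subspace $A^*\subseteq H^1(N_\epsilon)$ lifts to $H^1(N_\epsilon,N_\epsilon\cap U_c)$. Since $A^*$ injects into every $H^1(N_\delta)$, the lift injects into $\cC^1(L_c)$. Now apply Lemma~\ref{lem:add}.
\end{proof}

\section{The key proposition}\label{sec:key}

We now compare the Morse inequality with the topology of slabs. This proves our results on a single surface.

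If a component of a slab $S=S[a,b]$ has $m_-$ boundary circles in $L_a$ and $m_+$ in $L_b$, define its {\bf excess} to be $\max(m_--1,0)+\max(m_+-1,0)$. Let $e(S)$ be the sum of the excesses of the components. Then
\begin{equation}\label{eq:euler}
\dim H^1(S,L_a)=2\genus(S)+e(S).
\end{equation}
To see this, assume that $S$ is connected. The pair $(S,L_a)$ has Euler characteristic $2-2\genus(S)-m_--m_+$. Its $H^0$ is $\R$ if $m_-=0$ and vanishes otherwise, while its $H^2$ is $\R$ if $m_+=0$ and vanishes otherwise.

Combining \eqref{eq:euler} with Lemma~\ref{lem:morse} gives
\begin{equation}\label{eq:upper}
\textstyle2\genus(S)+e(S)\leq\sum_{a<c<b}s(c).
\end{equation}
On the other hand, any finite number of level sets have disjoint neighborhoods, so
\begin{equation}\label{eq:lower}
\textstyle\sum_{a<c<b}\gamma(c)\leq\genus(S).
\end{equation}

\begin{Proposition}\label{prop:key}
The following are equivalent:
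\begin{enumerate}[label=(\alph*)]
\item every level set of $u$ is connected;
\item $u^{-1}(I)$ is connected for every interval $I$;
\item $s(c)=2\gamma(c)$ for every $c\in\R$.
\end{enumerate}
Moreover, suppose that $\Sigma$ is closed and has genus $k$, and let $s:=\sum_cs(c)$ and $\gamma:=\sum_c\gamma(c)$. Then $2\gamma\leq2k\leq s$, and $u^{-1}(I)$ has at most $s-\gamma-k+1$ components for every open interval $I$.
\end{Proposition}

\begin{proof}
Since $u$ is proper and $u(\Sigma)$ is an interval, (a) implies (b).

Assume (b), and fix $c\in u(\Sigma)$. Choose regular values $a<c<b$ so close to $c$ that $S[a,b]$ has genus $\gamma(c)$. We may also arrange that $a\in u(\Sigma)$ unless $c=\min u$, and that $b\in u(\Sigma)$ unless $c=\max u$. Let $a'\in(a,c)$ be regular. The slab $S[a,a']$ has genus zero, because it lies in $S[a,b]$ and is disjoint from a neighborhood of $L_c$ of genus $\gamma(c)$. By (b), it is therefore either empty or an annulus joining $L_a$ to $L_{a'}$. Thus $H_*(U_{a'},U_a)=0$, and in the limit $H_*(U_c,U_a)=0$. In the same way, $H_*(U_b,U_{b'})=0$ for all regular $b'\in(c,b)$. So \eqref{eq:level} gives $\cC^1(L_c)\cong H^1(U_b,U_a)$. Since $e(S[a,b])=0$ by (b), Lemma~\ref{lem:add} and \eqref{eq:euler} give $s(c)=2\gamma(c)$. This proves (c).

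Assume (c). By \eqref{eq:upper} and \eqref{eq:lower}, every slab has excess zero. Given a slab $S[a,b]$, choose regular values $a'<a$ and $b'>b$ so that it lies in one component of $S[a',b']$; this is possible because $\Sigma$ is path connected. The larger slab is obtained from $S[a,b]$ by attaching the components of $S[a',a]$ and $S[b,b']$. These are pairwise disjoint, and each is attached along at most one circle. So they cannot join distinct components of $S[a,b]$, and $S[a,b]$ is connected. Every level set is a nested intersection of compact connected slabs, which proves (a).

Finally, let $\Sigma$ be closed. Then $\Sigma$ is itself a slab, so $2\gamma\leq2k\leq s$ by \eqref{eq:upper} and \eqref{eq:lower}. Let $S=S[a,b]$ be a slab with $r\geq1$ components and $m$ boundary circles. The slabs $S_-:=\{u\leq a\}$ and $S_+:=\{u\geq b\}$ have, say, $r'$ components in total. Let $k'$ be the sum of the genera of $S_-$, $S$ and $S_+$. Adding Euler characteristics gives
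$$k=k'+m-r-r'+1 .$$
Since $\Sigma$ is connected, every component of $S_\pm$ has non-empty boundary. Hence
$$e(S_-)+e(S_+)=m-r'=k-k'+r-1.$$
Apply \eqref{eq:upper} and \eqref{eq:lower} to each of the three slabs. This gives
$$s\geq2k'+(k-k'+r-1)\geq\gamma+k+r-1 .$$
So every slab has at most $s-\gamma-k+1$ components. The same holds for $u^{-1}(I)$, which is an increasing union of slabs.
\end{proof}

\section{Non-degenerate singular points}\label{sec:nondeg}

In this section we show that the saddle number cannot jump as long as the singular points are non-degenerate.

\begin{Proposition}\label{prop:constant}
Consider a complexity one system with $\Phi$ proper, and let $\Omega\subseteq\Phi(M)$ be a set over which every singular point is non-degenerate. Then $\beta\mapsto s(\beta)$ is locally constant on $\Omega$.
\end{Proposition}

\begin{proof}
Call a non-exceptional orbit a {\em saddle} if it is a non-degenerate critical point of $\og$ of index one. By Example~\ref{ex:type} and \cite[Proposition 6.3]{ST1}, the saddles over $\Omega$ are the orbits with a hyperbolic block and connected stabilizer, and $s(\beta)$ is the number of saddles in $\Sigma_\beta$ for $\beta\in\Omega$.

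Fix $\beta\in\Omega$ and $p\in\Phi^{-1}(\beta)$. Since $\Phi$ is proper, it suffices to find arbitrarily small invariant neighborhoods $V$ of $T\cdot p$ with the following property. For all $\beta'\in\Omega$ near $\beta$, the set $V\cap\Phi^{-1}(\beta')$ contains exactly one saddle if $[p]$ is a saddle, and none otherwise.

If $[p]$ is critical and purely elliptic, this follows from \ref{F3}. Otherwise, by \cite[Lemmas 3.4 and 6.2]{ST1} and the proof of \cite[Proposition 6.3]{ST1}, the point $p$ is tall and its local model falls into one of two cases.

{\bf Case 1:} $P=z_0^N$, where either $N=1$ and $[p]$ is not critical, or $N\in\{1,2\}$ and $p$ has a hyperbolic block. Here $H=\Z_N\times(S^1)^h$. Each orbit contains a point $[1,\alpha,(z_0,x_1,\dots,x_h)]$ with all $x_j\geq0$, which is unique up to the action of $\Z_N$ on $z_0$. Let $G_\lambda(z_0)$ be the value of $g$ at this point, where $\lambda:=(\alpha,x)$. By \ref{F4}, the moment map identifies the small parameters $\lambda$ with a neighborhood of $\beta$ in $\Phi(M)$. The corresponding reduced function is induced by $G_\lambda$, which depends smoothly on $\lambda$.

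If $[p]$ is not critical, then $G_\lambda$ has no critical points near $0$ for small $\lambda$. If $p$ has a hyperbolic block, then $0$ is a non-degenerate critical point of $G_0$ of index one. By the implicit function theorem, $G_\lambda$ has exactly one critical point near $0$, and it is non-degenerate of index one. For $N=1$ it gives a saddle. For $N=2$ the function $G_\lambda$ is even, so this critical point is $0$; its orbit is exceptional by \ref{F1}, and is not a saddle.

{\bf Case 2:} $P=z_0z_1$, and $p$ has a focus-focus block. Define $G_\lambda(z)$ as before, now with $z=(z_0,z_1)$ and $\lambda=(\alpha,x_2,\dots,x_h)$. It is invariant under the circle action generated by $J=\frac12(|z_0|^2-|z_1|^2)$, so $dG_\lambda(0)=0$. By \ref{F1} and \ref{F2}, a non-exceptional critical orbit corresponds to a point $z\neq0$ at which $dG_\lambda\wedge dJ=0$.

Let $q$ be the quadratic part of $G_0$. The pair $(J,q)$ spans a focus-focus block, whose only singular point is the origin. By homogeneity, $|dq\wedge dJ|\geq\kappa|z|^2$ for some $\kappa>0$. Since $dG_\lambda=dq+O\big((|z|+|\lambda|)|z|\big)$, we have $dG_\lambda\wedge dJ\neq0$ for all small $\lambda$ and small $z\neq0$. So there are no saddles near $p$.
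\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We can now combine the key proposition with the lemmas of Section~\ref{sec:reduced}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A fiber of $f$ is compact, so it meets only finitely many components of its reduced space. The numbers $s(\beta,c)$ and $\gamma(\beta,c)$ are the sums of the contributions of these components, and isolated points contribute nothing. So Lemma~\ref{lem:genus} shows that $s(\beta,c)\geq2\gamma(\beta,c)$, with equality exactly if equality holds on each surface component.

If (1) holds, then the level sets of $\og$ on each component are connected, and Proposition~\ref{prop:key} gives (2). Clearly (2) implies (3).

Assume (3). By Proposition~\ref{prop:key}, the hypothesis of Lemma~\ref{lem:limit} holds with $r=1$. Hence $g$ has connected level sets on every component of every fiber of $\Phi$. The fibers of $\Phi$ are connected, either by assumption or by Lemma~\ref{lem:four}. This proves (1) and the final claim.
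\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \ref{F4}, each reduced space is a point or a closed connected surface of genus $k$. The inequalities are part of Proposition~\ref{prop:key}. The bound follows from that proposition and Lemma~\ref{lem:limit}, with $r=m-k+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
If (1) holds, then $\gamma=0$ everywhere, so (2) follows from Theorem~\ref{thm:main}. Clearly (2) implies (3). If (3) holds, then Theorem~\ref{thm:bound} applies with $m=0$. The dense set meets the interior of $\Phi(M)$, where the reduced spaces are surfaces, so $k=0$. Hence the fibers of $f$ are connected and (1) holds.

For the last claim, a non-degenerate point with a hyperbolic block and trivial stabilizer violates (2), by Example~\ref{ex:type}. If there is no such point, then (3) holds over the regular values of $\Phi$, because all stabilizers there are finite. These values are dense in $\Phi(M)$ by Sard's theorem.
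\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
By Example~\ref{ex:type} we have $s=0$ everywhere, and hence $\gamma=0$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Example~\ref{ex:type}, $s(\beta)=0$ for the given $\beta$. By Proposition~\ref{prop:constant}, $s$ vanishes on all of $\Omega$. Apply Corollary~\ref{cor:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Let $\Phi$ be proper. Its regular values in $\Phi(M)$ form an open subset of $\ft^*$ that is dense in $\Phi(M)$. Choose countably many disjoint open balls $B_j$ whose closures lie in this set and whose union is dense in it. By Ehresmann's theorem, $\Phi$ is an equivariantly trivial bundle over a neighborhood of the closure of $B_j$.

Fix $\beta_j\in B_j$. Using defining monomials as charts at the exceptional orbits, we make $\Sigma_{\beta_j}$ a smooth surface so that the quotient map is smooth and is a submersion on a dense set. By Example~\ref{ex:sharp}, this surface has a Morse function with connected level sets. Let $g_j$ be its pullback under the trivialization. Let $\rho_j$ be a smooth function on $\ft^*$ that is positive on $B_j$ and zero elsewhere. Each function $(\rho_j\circ\Phi)g_j$ is smooth and compactly supported, so
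$$\textstyle g:=\sum_j\epsilon_j\,(\rho_j\circ\Phi)\,g_j$$
is smooth if the constants $\epsilon_j>0$ decrease fast enough. By \ref{F4}, the preimage of $\bigcup_jB_j$ is dense in $M$, so $(\Phi,g)$ is a submersion on a dense set. Its fibers over each $B_j$ are connected by construction. Its other non-empty fibers are fibers of $\Phi$, and so are connected as well.

For the second claim we use an example of Karshon and Tolman \cite[Proposition 1.2, Theorem 1 and Example 1.12]{KT2}. It is a compact eight-dimensional complexity one space, all of whose points are tall, with a map $\tau\colon M/T\to S^2$ such that:
\begin{itemize}
\item $(\Phi,\tau)$ is a homeomorphism from $M/T$ to $\Phi(M)\times S^2$;
\item the set $E\subseteq M/T$ of exceptional orbits is homotopy equivalent to $S^2$; and
\item $\tau|_E$ is not null-homotopic.
\end{itemize}
Suppose that this space has an extension with connected fibers in which every singular point is non-degenerate or ephemeral.

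By Example~\ref{ex:type}, the local extrema of $\og$ are exactly the purely elliptic critical orbits, and they are strict. A strict local extremum is isolated in its level set, so it is the whole level set. It is then a global extremum, because the complement of a point in $S^2$ is connected. Thus each $\Sigma_\beta$ contains exactly two purely elliptic critical orbits: the unique maximum $\sigma_+(\beta)$ and the unique minimum $\sigma_-(\beta)$. By uniqueness and compactness, $\sigma_\pm\colon\Phi(M)\to M/T$ are continuous. Their images are closed and disjoint.

By \ref{F2} and \ref{F3}, the union of these two images meets $E$ in an open subset of $E$. Since $E$ is connected, it therefore misses the image of one of the two maps; call that map $\sigma$. Then $\tau(x)\neq\tau(\sigma(\Phi(x)))$ for all $x\in E$. So $\tau|_E$ is homotopic to $x\mapsto-\tau(\sigma(\Phi(x)))$, where the sign denotes the antipodal map. This map factors through the convex set $\Phi(M)$, so $\tau|_E$ is null-homotopic, which is a contradiction.
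\end{proof}

\end{document}
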